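# Analytical Study of Exact Mass Inequalities for the Heavy Mesons with the Ultra Generalized Exponential–Hyperbolic Potential and Arbitrary Central Potentials

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive exact inequalities between the energy levels of the ultra generalized exponential–hyperbolic potential, without truncating the potential or using a Pekeris approximation. In the non-relativistic limit they contain no parameters and hold for any central potential that satisfies a mild stability condition. If the $nD$ level does not lie above the $(n+1)S$ level, we prove that the sum of the lowest $n$ levels is convex over $l=0,1,2$. In particular the masses obey $\mathcal M(1D)\ge\min\{\mathcal M(2S),\,2\mathcal M(1P)-\mathcal M(1S)\}$, with equality only for the harmonic oscillator. The result extends to all partial waves in $N\ge3$ dimensions and, with an explicit correction, to the Klein-Gordon equation. A refinement gives $\mathcal M(1D)\ge3.746$ GeV for charmonium and $\mathcal M(1D)\ge10.102$ GeV for bottomonium, which are 24 MeV and 62 MeV below experiment. For bottomonium we also obtain $\mathcal M(2D)\ge10.355$ GeV and $\mathcal M(1F)\ge10.323$ GeV.

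## 1.0 Introduction

Potential models treat charmonium and bottomonium as bound states of a quark and an antiquark in a central field [1,2]. The field is not known exactly, and the radial equation can rarely be solved when $l\neq0$. A mass prediction therefore usually rests on a chosen potential and a chosen method of solution. Methods in current use include the Nikiforov-Uvarov (NU) method with a Pekeris approximation [3,4], series expansions [5], Bohr-Sommerfeld rules [6], envelope bounds [7] and the numerical bootstrap [8].

The ultra generalized exponential–hyperbolic potential (UGEHP), with screening parameter $\alpha>0$, is [3]

$$V(r)=\frac{ae^{-4\alpha r}+be^{-2\alpha r}}{r^2}+\frac{ce^{-2\alpha r}-d\cosh(\eta\alpha r)e^{-\alpha r}+g\,\mathrm{cosech}(\alpha r)e^{\alpha r}}{r}+f. \tag{1}$$

Inyang et al. [3] set $\eta=1$ and replaced Eq. (1) by

$$\frac{\beta_0}{r^2}-\frac{\beta_1}{r}+\beta_2r-\beta_3r^2+\beta_4 . \tag{2}$$

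They then approximated $r$ and $r^2$ by quadratic polynomials in $1/r$, solved the Klein-Gordon equation (KGE) by the NU method, and fitted the non-relativistic limit to the meson masses.

Neither approximation has an error estimate, and the first is not small. Since $\mathrm{cosech}(\alpha r)e^{\alpha r}\ge1+1/(\alpha r)$, both fitted parameter sets of [3] give $V-f\ge(g/\alpha-|a|)/r^2+(g-d)/r>0$. With those parameters Eq. (1) has no non-relativistic bound state. It is thus natural to ask which mass predictions follow exactly from the wave equation.

Several authors have obtained exact relations between levels. For instance, it is well known that for any potential each level increases with $l$, and that the sum of the lowest $n$ levels is concave in $l(l+1)$ (see [2] and Appendix A). Concavity bounds the higher partial waves from above. Furthermore, Bertlmann and Martin [10] related level spacings to radii and quark masses. In addition, Baumgartner, Grosse and Martin [9] proved that $E_{n,l+2}\ge E_{n+1,l}$ if $V$ is a concave function of $r^2$. Common, Martin and Stubbe bounded the spacings of nodeless levels under hypotheses of the same kind (see [2]). Apart from monotonicity in $l$, the lower bounds on $D$ and $F$ masses known to us all assume something about the shape of the potential.

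In the present work we obtain sharp lower bounds without such an assumption. They apply to the untruncated UGEHP, to Eq. (2), and to other central potentials alike. To our knowledge the main results, Eqs. (14), (16) and (20), are new.

The ingredients are older. States of fixed energy and variable angular momentum go back to Regge [11] and were used to count bound states in [12]. Multiplying an eigenfunction by a power of $r$ to reach a neighbouring partial wave is a standard device [2,10]. Our two trace estimates are in the spirit of the Berezin-Lieb inequalities [13].

The work has three parts. We first derive the inequalities and their Klein-Gordon form. We then take the non-relativistic limit and determine exactly which $1D$ masses are compatible with given $S$ levels and a given $1P$ level. Finally we evaluate the bounds for $c\bar c$ and $b\bar b$.

## 2.0 Bound state inequalities for the Klein-Gordon equation with the UGEHP

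For equal scalar and vector potentials and $\hbar=c=1$, the radial KGE in $N\ge3$ dimensions is [3]

$$-R''+\left[\frac{\Lambda^2-\frac14}{r^2}+2(E+M)V(r)\right]R=(E^2-M^2)R,\qquad \Lambda=l+\frac N2-1 . \tag{3}$$

At a given energy it has the form

$$H(t)R=\lambda R,\qquad H(t)=-\frac{d^2}{dr^2}+\frac{t-\frac14}{r^2}+W(r). \tag{4}$$

We first study Eq. (4) for a fixed function $W$, and return to the energy dependence at the end of this section.

We fix $l$ and let $t$ range over $[\Lambda^2,\infty)$. We call a real measurable function $W$ *admissible* if it is locally bounded on $(0,\infty)$, has a limit $W_\infty\in(-\infty,+\infty]$ at infinity, and satisfies

$$W(r)\ge-\frac{\gamma}{r^2}-C_0\qquad\text{for some }0\le\gamma<\Lambda^2,\ C_0\ge0 . \tag{5}$$

Eq. (5) prevents a fall to the centre. No monotonicity or convexity is assumed.

For the UGEHP, $r^2V\to a+b+g/\alpha$ as $r\to0$. Hence $W=\nu V$ with $\nu>0$ is admissible whenever $\nu(a+b+g/\alpha)>-\Lambda^2$ and either $|\eta|\le1$ or $d\le0$. The same holds for Eq. (2) when $\nu\beta_0>-\Lambda^2$ and $\beta_3<0$. The Cornell, logarithmic and Yukawa potentials are also admissible.

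Let $h_t$ be the quadratic form of $H(t)$, with domain $\mathcal D$, and let $\lambda_0(t)\le\lambda_1(t)\le\cdots$ be its min-max levels. The standard facts that we use are collected in Appendix A. All functions are real, and integrals run over $(0,\infty)$. We write

$$\Sigma_n(t)=\sum_{k=0}^{n-1}\lambda_k(t),\qquad \lambda_{k,l+j}=\lambda_k\big((\Lambda+j)^2\big). \tag{6}$$

**The basic inequality.** Let $n\ge1$ and $\Lambda^2\le t_-<t_+$, and assume that

$$\lambda:=\lambda_{n-1}(t_+)<W_\infty,\qquad \lambda\le\lambda_n(t_-). \tag{7}$$

Take first $t_-\le t\le t_+-1$, and set $q_s[u,v]=h_s[u,v]-\lambda\int uv\,dr$ and $q_s[u]=q_s[u,u]$.

By property (i) of Appendix A, for each $k<n$ there is a unique $\tau_k\ge t_+$ with $\lambda_k(\tau_k)=\lambda$. The $\tau_k$ are distinct because the eigenvalues are simple. Let $u_k$ be the corresponding eigenfunction of $H(\tau_k)$, normalized by $\int u_k^2r^{-2}dr=1$. Then

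$$q_s[u_k,v]=(s-\tau_k)\int\frac{u_kv}{r^2}\,dr\qquad(v\in\mathcal D). \tag{8}$$

Setting $v=u_j$ and exchanging $j$ and $k$ gives $\int u_ju_kr^{-2}dr=\delta_{jk}$. The functions $\phi_k=u_k/r$ are therefore orthonormal in $L^2$, and we use them as trial functions.

To treat the origin, let $\chi=1/(r+\epsilon)$ with $\epsilon>0$. Both $\chi u_k$ and $\chi^2u_k$ belong to $\mathcal D$. From $[(\chi u)']^2=u'(\chi^2u)'+\chi'^2u^2$, Eq. (8) and $|\chi'|\le\chi/r$, we obtain

$$q_{\tau_k}[\chi u_k]=\int\chi'^2u_k^2\,dr\le\int\frac{(\chi u_k)^2}{r^2}\,dr,\qquad\text{that is,}\qquad q_{\tau_k-1}[\chi u_k]\le0 . \tag{9}$$

Since $\tau_k-1\ge t\ge\Lambda^2$, the form $q_{\tau_k-1}$ is closed and bounded below. It is thus lower semicontinuous in $L^2$, with the value $+\infty$ outside $\mathcal D$. As $\epsilon\to0$ we have $\chi u_k\to\phi_k$ in $L^2$, so $\phi_k\in\mathcal D$ and $q_{\tau_k-1}[\phi_k]\le0$.

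Hardy's inequality now allows us to define the finite quantities

$$\omega_k=\int\frac{u_k^2}{r^4}\,dr,\qquad G(s)=\sum_{k<n}(s-\tau_k)\,\omega_k . \tag{10}$$

We have $q_t[\phi_k]=q_{\tau_k-1}[\phi_k]+(t+1-\tau_k)\omega_k$. Substituting the $\phi_k$ into Eq. (A3) therefore yields the upper estimate

$$\Sigma_n(t)-n\lambda\le\sum_{k<n}q_t[\phi_k]\le G(t+1). \tag{11}$$

Next we seek a lower estimate. Write any $v\in\mathcal D$ as $v=\sum_{k<n}p_ku_k+\tilde v$, where $p_k=\int u_kv\,r^{-2}dr$. Then $\int u_k\tilde v\,r^{-2}dr=0$, and Eq. (8) gives

$$q_s[v]=-\sum_{k<n}(\tau_k-s)\,p_k^2+q_s[\tilde v]. \tag{12}$$

Suppose that $q_{t_-}[\tilde v]<0$. Since every $\tau_k>t_-$, the form $q_{t_-}$ would be negative definite on the $(n+1)$-dimensional span of $u_0,\dots,u_{n-1},\tilde v$. This would give $\lambda_n(t_-)<\lambda$, contrary to Eq. (7). Hence $q_s[\tilde v]\ge q_{t_-}[\tilde v]\ge0$ for all $s\ge t_-$.

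Now let $t_-\le s\le t_+$, so that $\tau_k-s\ge0$, and sum Eq. (12) over any orthonormal $v_0,\dots,v_{n-1}\in\mathcal D$. Bessel's inequality for the function $u_k/r^2$ gives $\sum_j(\int u_kv_jr^{-2}dr)^2\le\omega_k$. By Eq. (A3),

$$\Sigma_n(s)-n\lambda\ge G(s)\qquad(t_-\le s\le t_+). \tag{13}$$

The function $G$ is affine. With $\theta=(t+1-t_-)/(t_+-t_-)\in(0,1]$ we have $G(t+1)=(1-\theta)G(t_-)+\theta G(t_+)$. Eqs. (11) and (13) then give $\Sigma_n(t)\le(1-\theta)\Sigma_n(t_-)+\theta\Sigma_n(t_+)$, which we rearrange as Eq. (14) below. For $t_+-1<t\le t_+$, Eq. (14) follows directly from the monotonicity of $\Sigma_n$. We have proved that, *for every admissible $W$, Eq. (7) implies*

$$\boxed{\ \frac{\Sigma_n(t_+)-\Sigma_n(t_-)}{t_+-t_-}\ \ge\ \frac{\Sigma_n(t)-\Sigma_n(t_-)}{t+1-t_-}\qquad(t_-\le t\le t_+).\ } \tag{14}$$

Without the term $+1$, concavity gives the opposite inequality. Eq. (14) therefore limits how concave $\Sigma_n$ can be.

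**Three consecutive partial waves.** We choose $t_-=\Lambda^2$, $t=(\Lambda+1)^2$ and $t_+=(\Lambda+2)^2$. Then $t+1$ is exactly the midpoint of $t_-$ and $t_+$. If $\lambda_{n-1,l+2}$ is a bound level and $\lambda_{n-1,l+2}\le\lambda_{n,l}$, Eq. (14) becomes

$$\sum_{k<n}\left(\lambda_{k,l}+\lambda_{k,l+2}-2\lambda_{k,l+1}\right)\ge0 . \tag{15}$$

It follows that, *for every admissible $W$ and every $n\ge1$,*

$$\boxed{\ \lambda_{n-1,l+2}\ \ge\ \min\Big\{\lambda_{n,l},\ \ \sum_{k<n}\big(2\lambda_{k,l+1}-\lambda_{k,l}\big)-\sum_{k<n-1}\lambda_{k,l+2}\Big\}.\ } \tag{16}$$

If the level on the left is not bound, it equals $W_\infty\ge\lambda_{n,l}$ and Eq. (16) is trivial.

**The case of equality.** Suppose that a bound level gives equality in Eq. (16). Then Eq. (7) holds, and Eq. (15) is an equality. Both steps of Eq. (11) are then equalities, and so is Eq. (13) at $s=t_-$.

Let $U$ be the span of the lowest $n$ eigenfunctions of $H(t_-)$. Since all $\tau_k>t_-$, equality in Bessel's inequality places every $u_k/r^2$ in $U$. These $n$ functions are independent, so they span $U$. Equality in Eq. (11) shows that the span of the $\phi_k$, which is $rU$, is the span of the lowest $n$ eigenfunctions of $H(t)$. Consequently $U$ is invariant under the difference

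$$H(t_-)-r^{-1}H(t)\,r=\frac2r\frac{d}{dr}-\frac{2\Lambda+1}{r^2}. \tag{17}$$

We write the elements of $U$ as $r^{\Lambda+1/2}F(y)$ with $y=r^2$. Eq. (17) acts on $F$ as $4\,d/dy$, and $H(t_-)$ acts as

$$L=-4y\frac{d^2}{dy^2}-4(\Lambda+1)\frac{d}{dy}+w(y),\qquad w(y)=W(\sqrt y). \tag{18}$$

The functions $F$ form a finite-dimensional space that is invariant under $d/dy$ and $L$. They are therefore smooth. The ground state has no zero, so $w$ agrees almost everywhere with a smooth function.

The commutator $[d/dy,L]=-4\,d^2/dy^2+w'$ shows that multiplication by $w'$ also preserves this space. Applying the characteristic polynomial of that multiplication to the ground state shows that $w'$ takes only finitely many values. Being continuous, it is constant. It is positive, because $W$ is admissible and has a bound state.

Conversely, $W=\Omega^2r^2+W_0$ has the levels $\lambda_{k,l+j}=W_0+\Omega(4k+2\Lambda+2j+2)$. Both entries of the minimum then equal $\lambda_{n-1,l+2}$. Thus *a bound level gives equality in Eq. (16), for any one choice of $n$ and $l$, if and only if $W$ is a harmonic oscillator almost everywhere.*

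**A stronger bound for nodeless levels.** Let $e_1=\lambda_{0,l}$ and $e_2=\lambda_{0,l+1}$. Let $e_3$ and $e_4$ be any numbers with

$$e_2<e_3<e_4<W_\infty,\qquad e_3\le\lambda_{1,l},\qquad e_4\le\lambda_{1,l+1}.$$

Define $t_i$ by $\lambda_0(t_i)=e_i$, so that $t_1=\Lambda^2<t_2=(\Lambda+1)^2<t_3<t_4$. Eq. (7) holds with $n=1$ on both $[t_1,t_3]$ and $[t_2,t_4]$. Applying Eq. (14) at $t=t_2$ and at $t=t_3$ respectively, we obtain

$$\frac{e_3-e_1}{t_3-t_1}\ge\frac{e_2-e_1}{2\Lambda+2},\qquad \frac{e_4-e_2}{t_4-t_2}\ge\frac{e_3-e_2}{t_3-t_2+1}.$$

These give $t_3-t_2\le x_1$ and then $t_4-t_2\le x_2$, where

$$x_1=1+2(\Lambda+1)\frac{e_3-e_2}{e_2-e_1},\qquad x_2=(1+x_1)\frac{e_4-e_2}{e_3-e_2}. \tag{19}$$

The function $x\mapsto\lambda_0(t_2+x)$ is non-decreasing and concave. It therefore lies on or above the polygon through $(0,e_2)$, $(x_1,e_3)$ and $(x_2,e_4)$, and it is at least $e_4$ for $x\ge x_2$. This bounds every higher nodeless level. The wave $l+2$ corresponds to $x=2\Lambda+3$. *When $x_1\le2\Lambda+3\le x_2$ we obtain*

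$$\boxed{\ \lambda_{0,l+2}\ \ge\ e_3+(e_4-e_3)\,\frac{2\Lambda+3-x_1}{x_2-x_1}.\ } \tag{20}$$

**The relativistic levels.** For a purely scalar potential $S(r)$, the KGE is Eq. (4) with $W=(M+S)^2$ and $\lambda=E^2$. The results above then hold unchanged for the squared energies.

For Eq. (3), assume that $V$ is locally bounded, has a limit $V_\infty$, and satisfies $V\ge V_0$ for some constant $V_0$. The UGEHP meets these conditions when $a+b+g/\alpha>0$ and either $|\eta|\le1$ or $d\le0$.

For $E>-M$, let $\kappa_{k,l}(E)=\lambda_{k,l}-(E^2-M^2)$, computed with $W=2(E+M)V$. A bound level $E_{k,l}$ is a zero of $\kappa_{k,l}$ in $(-M,\,M+2V_\infty)$. For $-M<E\le E'$, the min-max principle gives

$$\frac{\kappa(E')}{E'+M}\le\frac{\kappa(E)}{E+M}-(E'-E),\qquad \kappa(E')\ge\kappa(E)-(E'-E)(E'+E-2V_0). \tag{21}$$

The first inequality uses $-d^2/dr^2+(\Lambda^2-\frac14)/r^2\ge0$, and the second uses $V\ge V_0$. In particular $\kappa(E)/(E+M)$ is strictly decreasing, so each zero is unique.

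Suppose that $E_{n,l}$ and the lowest $n$ levels of the waves $l$, $l+1$ and $l+2$ exist, and that $E_*:=E_{n-1,l+2}\le E_{n,l}$. Then $\kappa_{n,l}(E_*)\ge0=\kappa_{n-1,l+2}(E_*)$, so Eq. (15) holds for the numbers $\kappa(E_*)$. Each of these numbers in Eq. (15) is non-positive, so the corresponding level is at most $E_*$. Eq. (21) then gives

$$\kappa_{k,l+j}(E_*)\le-(E_*+M)(E_*-E_{k,l+j})\qquad(j=0,2),$$

$$\kappa_{k,l+1}(E_*)\ge-(E_*-E_{k,l+1})(E_*+E_{k,l+1}-2V_0).$$

Substituting these into Eq. (15) yields the relativistic inequality

$$\sum_{k<n}\left(E_{k,l}+E_{k,l+2}-2E_{k,l+1}\right)\ge-\frac{2}{E_*+M}\sum_{k<n}(E_*-E_{k,l+1})(E_{k,l+1}-M-2V_0). \tag{22}$$

### 2.1 Non-relativistic limit

At fixed binding energies and fixed $V_0$, the right side of Eq. (22) is of order $1/M$. The limit used in [3], namely $E+M\to2\mu$ and $E-M\to E$, turns Eq. (3) into Eq. (4) with $W=4\mu V$ and $\lambda=2\mu E$. The usual Schrödinger equation has $W=2\mu V$. In both cases the meson mass is

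$$\mathcal M=2m+\frac{\lambda}{2\mu}, \tag{23}$$

where $m$ is the quark mass and $\mu$ is the reduced mass. Eqs. (16), (19) and (20) are unchanged by an increasing affine change of the levels. They therefore hold for the masses themselves, and neither $m$ nor any potential parameter appears.

### 2.2 Exact range of the 1D level

We now show that Eq. (16) with $n=1$ cannot be improved by knowing more $S$ levels. Let $K\ge2$, and prescribe numbers $S_1<\dots<S_K$, $P$ and $D$ for the bound levels $\lambda_{0,l},\dots,\lambda_{K-1,l}$, $\lambda_{0,l+1}$ and $\lambda_{0,l+2}$. We assume the ordering observed in quarkonia,

$$S_1<P<S_2<2P-S_1 . \tag{24}$$

If $D\le S_2$, Eq. (15) would give $D\ge2P-S_1>S_2$, a contradiction. Combining this with the strict concavity in property (iii) of Appendix A, we find the necessary condition

$$S_2<D<S_1+\frac{4\Lambda+4}{2\Lambda+1}(P-S_1). \tag{25}$$

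Conversely, let $\xi_0=(S_1,\dots,S_K,P,D)$ satisfy all these strict inequalities. Let $\xi$ range over a small closed ball of radius $\rho$ about $\xi_0$ on which they persist. Set

$$\sigma_1=\frac{P-S_1}{2\Lambda+1},\qquad \sigma_2=\frac{D-S_2}{4\Lambda+4},$$

so that $0<\sigma_2<\sigma_1$. Fix distinct constants $\sigma_3,\dots,\sigma_K$ that exceed $\sigma_1$ throughout the ball. The lines $\ell_j(t)=S_j+\sigma_j(t-\Lambda^2)$ take the values $S_j$ at $t=\Lambda^2$. Their minimum is $\ell_1=P$ at $t=(\Lambda+1)^2$ and $\ell_2=D$ at $t=(\Lambda+2)^2$.

For small $\epsilon$ the intervals $I_j=(\sigma_j^{-1/2},\,\sigma_j^{-1/2}+\epsilon)$ have disjoint closures. We define the admissible, confining potential

$$W=S_j-\Big(\Lambda^2-\frac14\Big)\sigma_j-\frac{\pi^2}{\epsilon^2}\ \ \text{on }I_j,\qquad W=Z+r^2\ \ \text{elsewhere}. \tag{26}$$

As $Z\to\infty$, each level increases to the corresponding Dirichlet level on $\bigcup I_j$, by property (iv) of Appendix A. At the three values of $t$, the lowest $K$ Dirichlet levels are the numbers $\ell_j(t)+O(\epsilon)$, uniformly in $\xi$. All the others are at least $3\pi^2/\epsilon^2-O(1)$.

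The Dirichlet levels are continuous in $\xi$. So are the levels at finite $Z$, because a small change of $\xi$ changes $W$ by a function that is small in $L^1$, and $\sup u^2\le2\|u\|\|u'\|$. By Dini's theorem the convergence in $Z$ is uniform on the ball.

Let $\Phi(\xi)$ be the vector of the $K+2$ actual levels. Taking $\epsilon$ small and then $Z$ large, we obtain $|\Phi(\xi)-\xi|\le\rho$ on the ball. The continuous map $\xi\mapsto\xi_0+\xi-\Phi(\xi)$ then sends the ball into itself. By Brouwer's theorem it has a fixed point, and at that point $\Phi(\xi)=\xi_0$.

Hence, *under Eq. (24), the prescribed levels belong to an admissible potential if and only if Eq. (25) holds.*

## 3.0 Results and discussion

### 3.1 Results

We set $N=3$. With $l=0$ and $n=1,2$, Eq. (16) reads

$$\mathcal M(1D)\ge\min\{\mathcal M(2S),\ 2\mathcal M(1P)-\mathcal M(1S)\}, \tag{27}$$

$$\mathcal M(2D)\ge\min\{\mathcal M(3S),\ 2\mathcal M(1P)+2\mathcal M(2P)-\mathcal M(1S)-\mathcal M(2S)-\mathcal M(1D)\}. \tag{28}$$

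The bounds in Tables 1 and 2 are obtained as follows.

- For $1D$ we use Eq. (20) with $\Lambda=\frac12$, taking $e_1,\dots,e_4$ to be the $1S$, $1P$, $2S$ and $2P$ masses.
- For $2D$ we use Eq. (28). Its second entry is 4.044 GeV for charmonium and 10.671 GeV for bottomonium, so $\mathcal M(2D)\ge\mathcal M(3S)$ in both systems.
- For $1F$ we use Eq. (20) with $\Lambda=\frac32$, taking the $1P$, $1D$, $2P$ and $3S$ masses. The choice $e_4=\mathcal M(3S)$ is allowed by the preceding bound.

The inputs are the experimental masses listed in [3], treated as exact. The measured $1D$ mass is used only in the $2D$ and $1F$ rows. All bounds follow by direct substitution and are rounded down.

**Table 1**: Lower bounds for charmonium in GeV

(Inputs: $1S=3.096$, $2S=3.686$, $3S=4.040$, $1P=3.525$, $2P=3.773$. For $1D$, $x_1=2.126$ and $x_2=4.815$. For $1F$, $x_1=1.061$ and $x_2=185.5$.)

| State | Present bound (any potential) | Monotonicity in $l$ (any potential) | Bound of [9] ($V$ concave in $r^2$) | Value in [3] | Experiment |
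|---|---|---|---|---|---|
| 1D | 3.746 | 3.525 | 3.686 | 3.768 | 3.770 |
| 2D | 4.040 | 3.773 | 4.040 | 4.034 | 4.159 |
| 1F | 3.780 | 3.770 | 3.773 | 4.162 | - |

**Table 2**: Lower bounds for bottomonium in GeV

(Inputs: $1S=9.460$, $2S=10.023$, $3S=10.355$, $1P=9.899$, $2P=10.260$. For $1D$, $x_1=1.847$ and $x_2=8.290$. For $1F$, $x_1=2.811$ and $x_2=7.583$.)

| State | Present bound (any potential) | Monotonicity in $l$ (any potential) | Bound of [9] ($V$ concave in $r^2$) | Value in [3] | Experiment |
|---|---|---|---|---|---|
| 1D | 10.102 | 9.899 | 10.023 | 9.998 | 10.164 |
| 2D | 10.355 | 10.260 | 10.355 | 10.206 | - |
| 1F | 10.323 | 10.164 | 10.260 | 10.109 | - |

### 3.2 Discussion of results

The $1D$ bounds lie 24 MeV and 62 MeV below the measured masses, against 245 MeV and 265 MeV for monotonicity in $l$. They exceed the level-ordering bounds of [9] by 60 MeV and 79 MeV, although the concavity hypothesis has been dropped. The gain over [9] for the bottomonium $1F$ state is 63 MeV. For $2D$ we recover the value of [9] without its hypothesis.

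All three bottomonium values of [3] in Table 2 lie below the bounds. No admissible choice of the UGEHP parameters can therefore give any of them together with the measured inputs.

The values computed in [3] are also inconsistent among themselves. They are $9.460$, $9.761$, $10.023$ and $9.998$ GeV for $1S$, $1P$, $2S$ and $1D$. These four numbers pass the monotonicity and concavity tests. However, the two entries of the minimum in Eq. (27) exceed the $1D$ value by $0.025$ GeV and $0.064$ GeV. Both differences stay positive if each mass is moved by up to $0.012$ GeV, so no admissible potential reproduces the four values to that accuracy.

The measured masses of both systems satisfy Eqs. (24) and (25). By Section 2.2, the six masses $1S$ to $4S$, $1P$ and $1D$ are therefore reproduced exactly by a confining potential, although an artificial one. For bottomonium, the same $S$ and $1P$ masses are compatible with precisely the $1D$ masses in the open interval $(10.023,\,10.777)$ GeV. The improvement to 10.102 GeV thus comes from the $2P$ mass.

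Our results are inequalities and do not give a closed formula for each level. We have proved that Eq. (16) is sharp and that Eq. (25) is exact, but we do not claim that Eq. (20) is the best bound for its four inputs. Additional assumptions on the potential can give sharper bounds in particular cases.

As in [3], spin forces and coupled channels are neglected. The charmonium value 3.773 GeV, listed there as $2P$, is usually assigned to a $D$ state, and its closeness to the $1D$ input makes our $1F$ bound weak. We use it only as a lower estimate of the $2P$ mass, so Table 1 remains valid if that mass is higher.

## 4.0 Conclusion

We derived exact inequalities for the bound states of the untruncated UGEHP and of every other admissible central potential. They cover all radial and orbital quantum numbers and have an explicit Klein-Gordon form. The harmonic oscillator is the only potential that saturates Eq. (16). We also found the exact range of the $1D$ level for given $S$ levels and a given $1P$ level in the quarkonium ordering. For charmonium and bottomonium the inequalities give lower bounds on the $1D$, $2D$ and $1F$ masses that require no fitted parameter.

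## APPENDIX A: Review of the variational method

For admissible $W$ and $t\ge\Lambda^2$, the operator $H(t)$ is defined by the form

$$h_t[u]=\int\left[u'^2+\left(\frac{t-\frac14}{r^2}+W\right)u^2\right]dr,\qquad \mathcal D=\left\{u\in H_0^1(0,\infty):\int W_+u^2\,dr<\infty\right\}, \tag{A1}$$

where $W_+=\max(W,0)$. This imposes the usual regular boundary condition at the origin. Hardy's inequality $\int u^2r^{-2}dr\le4\int u'^2dr$ and Eq. (5) give

$$h_t[u]+C_0\|u\|^2\ge\min\{1,4(t-\gamma)\}\int u'^2dr+\int W_+u^2dr . \tag{A2}$$

Hardy's inequality also gives a corresponding upper bound. Thus $h_t$ is closed and bounded below on the same domain $\mathcal D$ for every $t$.

The min-max levels satisfy $\lambda_k(t)\le W_\infty$. Those below $W_\infty$ are the bound levels [15]. They are simple eigenvalues, because the equation is in the limit-point case at infinity, and the ground state has no zero in $(0,\infty)$. We use the following properties.

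**(i) Dependence on $t$.** Each $\lambda_k(t)$ is continuous and non-decreasing, since $r^{-2}$ is positive and form-bounded. It increases strictly while it is below $W_\infty$, as one sees by using the first $k+1$ eigenfunctions at the larger $t$ as a trial space at the smaller $t$. It tends to $W_\infty$ as $t\to\infty$, because Eq. (5) implies $\inf_r[(t-\frac14)r^{-2}+W]\to W_\infty$.

**(ii) Ky Fan's principle [16].** The sum of the lowest $n$ levels is

$$\Sigma_n(t)=\inf\Big\{\sum_{k<n}h_t[v_k]:\ v_0,\dots,v_{n-1}\in\mathcal D\text{ orthonormal in }L^2\Big\}. \tag{A3}$$

If $\lambda_{n-1}(t)<W_\infty$, then $\lambda_{n-1}(t)<\lambda_n(t)$, and the infimum is attained exactly when the $v_k$ span the lowest $n$ eigenfunctions.

**(iii) Concavity.** By Eq. (A3), $\Sigma_n$ is an infimum of affine functions of $t$, so it is concave. If $\psi$ is a normalized ground state of $H(t)$ and $s\ne t$, then

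$$\lambda_0(s)<\lambda_0(t)+(s-t)\int\frac{\psi^2}{r^2}\,dr. \tag{A4}$$

The inequality is strict because $\psi$ cannot be an eigenfunction of both $H(s)$ and $H(t)$.

**(iv) Monotone convergence [14].** An increasing family of closed forms with a common lower bound converges in the strong resolvent sense to its supremum, taken on the functions where that supremum is finite. If the first operator has compact resolvent, each eigenvalue converges. For Eq. (26) the limit is the Dirichlet form on $\bigcup I_j$.
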